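\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}[2]{\mathcal{G}^{\mathbb{C}}_{#1,#2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{Tight designs on complex Grassmannian manifolds as noncommutative Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
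\maketitle

\begin{abstract}
We prove that, for fixed $t\le m$ and large $n$, the Grassmannian manifold of $m$-dimensional subspaces of $\C^n$ carries a tight design with harmonic indices $(1),(1^2),\dots,(1^t)$ if and only if $\binom mt$ divides $\binom nt$. The antipodal designs of this kind are the Steiner systems $S(t,m,n)$. Thus all their divisibility conditions except the dimension count disappear when the subspaces are not required to be antipodal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper solves, in all large dimensions, the existence problem for a family of tight designs on complex Grassmannian manifolds of arbitrary rank (Theorem~\ref{thm:main}). The problem belongs to Delsarte's theory of designs. Its solution combines decompositions of hypergraphs with a geometric phenomenon, the Kochen--Specker theorem.

Delsarte~\cite{Del} gave lower bounds for designs in association schemes by linear programming. His method was carried over to spheres by Delsarte--Goethals--Seidel~\cite{DGS} and to projective spaces by Hoggar~\cite{Hog}. A design which attains such a bound is called tight, and a basic problem of the theory is to decide for which parameters tight designs exist. On compact symmetric spaces of rank one much is known; see the survey of Bannai--Bannai~\cite{BB}. On Grassmannian manifolds, designs and lower bounds were introduced by Bachoc--Coulangeon--Nebe~\cite{BCN}, Bachoc--Bannai--Coulangeon~\cite{BBC} and Roy~\cite{Roy}, but far less is known about equality.

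Let $\G mn$ be the manifold of $m$-dimensional subspaces of $\C^n$. Kurihara--Okuda~\cite{KO} defined $\T$-designs on $\G mn$ for finite sets $\T$ of partitions, and related them to the antipodal sets of Chen--Nagano~\cite{CN}. Put
\[
\E_t:=\{\,(1^i)\mid i=0,1,\dots,t\,\}\qquad(1\le t\le m),
\]
where $(1^i)$ is the partition with $i$ parts equal to $1$. Every $\E_t$-design $X$ on $\G mn$ satisfies
\begin{equation}
\label{eq:bound}
|X|\ge \binom nt\Big/\binom mt ,
\end{equation}
and we call $X$ \emph{tight} if equality holds. The two extreme cases were settled in \cite{KO}. For $t=m$ a great antipodal set is tight. For $t=1$ tight designs exist exactly when $m$ divides $n$, and all of them are antipodal.

For general $t$, the antipodal tight $\E_t$-designs are precisely the Steiner systems $S(t,m,n)$. These require
\begin{equation}
\label{eq:classical}
\binom{m-i}{t-i}\ \Big|\ \binom{n-i}{t-i}\qquad\text{for all } i=0,1,\dots,t-1,
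\end{equation}
and \eqref{eq:classical} is sufficient for large $n$ by Wilson~\cite{Wil} ($t=2$) and Keevash~\cite{Kee}. However, \cite[Appendix B]{KO} contains a tight $\E_2$-design on $\G24$ which is not antipodal. This leads to the following question:
\begin{description}
\item[(Q)] For which parameters do tight $\E_t$-designs exist? Can they exist when no antipodal set is tight?
\end{description}

Our main result says that only the condition $i=0$ of \eqref{eq:classical} survives. For $n\ge n_0(t,m)$, a tight $\E_t$-design on $\G mn$ exists if and only if the right-hand side of \eqref{eq:bound} is an integer. Equivalently, an orthogonal decomposition
\[
\wedge^t\C^n=\wedge^t a_1\oplus\dots\oplus\wedge^t a_N,\qquad \dim a_j=m,
\]
exists as soon as the dimensions allow it. For instance, there are such ``Steiner triple systems'' of every large order $n\equiv 0,4\pmod 6$. We also determine the largest size of the corresponding codes for every large $n$ (Theorem~\ref{thm:codes}), and we show that exterior powers are the only Schur functors with decompositions of this kind (Theorem~\ref{thm:schur}).

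The existence results follow from Theorem~\ref{thm:decomp}, which removes the degree conditions from the decomposition theorem of Glock--K\"uhn--Lo--Osthus~\cite{GKLO} for an arbitrary hypergraph $\Gamma$, once the copies of $\Gamma$ may be rotated. We use their theorem as a black box. The new step is the construction of one finite hypergraph which splits into rotated copies of $\Gamma$ although its degrees are coprime. It is built from a configuration of orthonormal bases which is a Kochen--Specker set~\cite{KS} modulo a given integer.

Noncommutative versions of block designs go back to Zauner~\cite{Zau}. The closest precedent known to us for the loss of a divisibility condition is the theorem of Cui--Man\v{c}inska--Nezhadi--Roberson~\cite{CMNR} that complete graphs of odd order at least $7$ have quantum perfect matchings. These are strategies for a nonlocal game and not designs on $\G mn$. The quantum block designs of Misawa~\cite{Mis}, which live in a quantum Johnson scheme, are again a different notion.

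The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and quotes the theorem of \cite{GKLO}. Section~\ref{sec:main} recalls designs on $\G mn$ and states our results. Section~\ref{sec:frame} constructs the configurations of bases, and Section~\ref{sec:proof} contains the proofs of the theorems. Appendix~\ref{sec:small} shows that the assumption $n\ge n_0$ cannot be dropped. Appendix~\ref{sec:example} illustrates the construction for triple systems.

\section{Preliminary for subspaces and hypergraphs}
\label{sec:prelim}

\subsection{Notation for complex Grassmannian manifolds}

Throughout, $1\le t\le m$ and $n\ge 2m$. For $a\in\G mn$, let $P_a$ be the orthogonal projection onto $a$. For $a,b\in\G mn$, let
\[
1\ge y_1(a,b)\ge\dots\ge y_m(a,b)\ge0
\]
be the $m$ largest eigenvalues of $P_aP_bP_a$, that is, the squared cosines of the principal angles, and put $y(a,b):=(y_1(a,b),\dots,y_m(a,b))$.

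The geodesic symmetry at $a$ is induced by $2P_a-\id$. A subset of $\G mn$ is \emph{antipodal} if each of its points is fixed by the symmetries at all of its points. This means that the projections commute, or equivalently that all $y_i(a,b)$ are $0$ or $1$ \cite[Proposition 4.3]{KO}. Hence an antipodal set consists of coordinate subspaces for some orthonormal basis.

The operator $\wedge^tP_a$ is the orthogonal projection of $\wedge^t\C^n$ onto $\wedge^ta$. Writing $\mathfrak e_t$ for the $t$-th elementary symmetric polynomial, we have
\begin{equation}
\label{eq:trace}
\tr\bigl(\wedge^tP_a\cdot\wedge^tP_b\bigr)=\mathfrak e_t(y(a,b)).
\end{equation}
In particular,
\begin{equation}
\label{eq:orth}
\wedge^ta\perp\wedge^tb\iff y_t(a,b)=0\iff \operatorname{rank}(P_aP_b)<t .
\end{equation}

\subsection{Decompositions of hypergraphs}

An \emph{$r$-graph} $G$ is a family of $r$-subsets, called edges, of a finite set $V(G)$. Its number of edges is $|G|$. For $S\subset V(G)$, the \emph{link} $G(S)$ is the family of sets $I\setminus S$ with $S\subset I\in G$, and $|G(S)|$ is the \emph{degree} of $S$. Let $\delta(G)$ be the least degree of an $(r-1)$-subset. The complete $r$-graph on $n$ vertices is denoted by $K_n^r$.

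Let $F$ be an $r$-graph with at least one edge. A \emph{copy} of $F$ is its image under an injective map of $V(F)$. An \emph{$F$-decomposition} of $G$ is a partition of the edges of $G$ into copies of $F$. For $0\le i\le r-1$, put
\[
d_i(F):=\gcd\{\,|F(S)|\mid S\subset V(F),\ |S|=i\,\}.
\]
Thus $d_0(F)=|F|$ and $1\le d_i(F)\le|F|$. We say that $G$ is \emph{$F$-divisible} if $d_i(F)$ divides the degree of every $i$-subset of $V(G)$, for all $0\le i\le r-1$. Every $r$-graph with an $F$-decomposition is $F$-divisible.

\begin{fact}[Glock--K\"uhn--Lo--Osthus {\cite[Theorem 1.1]{GKLO}}]
\label{fact:GKLO}
For every $r$-graph $F$ with at least one edge, there are $c>0$ and $n_0$ such that every $F$-divisible $r$-graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(1-c)n$ has an $F$-decomposition.
\end{fact}

This is the case $p=\lambda=1$ of their theorem on typical hypergraphs, as they point out after \cite[Theorem 1.4]{GKLO}. The statement is trivial if $r=1$ or $|V(F)|=r$. A $K^t_m$-decomposition of $K^t_n$ is a \emph{Steiner system} $S(t,m,n)$, and the divisibility conditions for it are \eqref{eq:classical}.

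\section{Main results}
\label{sec:main}

\subsection{Designs on $\G mn$}

We follow \cite[Sections 3 and 4]{KO}. Let $\nu$ be the $U(n)$-invariant probability measure on $\G mn$. The space $L^2(\G mn,\nu)$ is the orthogonal sum of inequivalent irreducible representations $H_\mu$, indexed by the partitions $\mu$ with at most $m$ parts. The highest weight of $H_\mu$ is $(\mu_1,\dots,\mu_m,0,\dots,0,-\mu_m,\dots,-\mu_1)$, and $H_{(0)}$ consists of the constants. For a finite set $\T$ of such partitions, put $H_\T:=\bigoplus_{\mu\in\T}H_\mu$.

\begin{defn}
Let $X\subset\G mn$ be finite and non-empty, and let $w_a$ $(a\in X)$ be positive numbers with sum $1$. We call $(X,w)$ a \emph{weighted $\T$-design} if
\[
\sum_{a\in X}w_af(a)=\int f\,d\nu\qquad\text{for all } f\in H_\T .
\]
If this holds with $w_a=1/|X|$, then $X$ is a \emph{$\T$-design}.
\end{defn}

The reproducing kernel of $H_\mu$ has the form $Z_\mu(y(a,b))$ for a symmetric polynomial $Z_\mu$, and $Z_{(0)}=1$. We need one formula for these polynomials.

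\begin{fact}[Kurihara--Okuda {\cite[Proposition 4.11]{KO}}]
\label{fact:expansion}
We have $\mathfrak e_t=\sum_{j=0}^tc_jZ_{(1^j)}$, where
\[
c_j=\binom mt\,\frac{n+1}{n-j+1}\,
\frac{\binom{m-j}{t-j}\binom{n-m}{j}}{\binom{n-j}{t}\binom{n+1}{j}^2}>0 .
\]
In particular, $c_0=\binom mt^2/\binom nt$.
\end{fact}

\subsection{Tight $\E_t$-designs}

Put
\[
N_t(m,n):=\binom nt\Big/\binom mt .
\]
The next proposition is proved in Section~\ref{sec:LP}. Its bound and the description of equality by principal angles are in \cite{KO} for $t=1$ and $t=m$.

\begin{prop}
\label{prop:tight}
A pair $(X,w)$ is a weighted $\E_t$-design if and only if $\sum_{a\in X}w_a\wedge^tP_a$ is a scalar operator. In that case $|X|\ge N_t(m,n)$. Furthermore, the following conditions on a finite set $X\subset\G mn$ are equivalent:
\begin{enumerate}
\item $X$ is a tight $\E_t$-design, that is, an $\E_t$-design with $|X|=N_t(m,n)$.
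\item $\wedge^t\C^n$ is the orthogonal direct sum of the spaces $\wedge^ta$ $(a\in X)$.
\item $|X|=N_t(m,n)$, and $y_t(a,b)=0$ for all distinct $a,b\in X$.
\end{enumerate}
\end{prop}

For coordinate subspaces, the second condition says that each $t$-set of coordinates belongs to exactly one member of $X$. This gives:

\begin{obs}
\label{obs:steiner}
Up to the action of $U(n)$, the antipodal tight $\E_t$-designs on $\G mn$ are exactly the Steiner systems $S(t,m,n)$.
\end{obs}

Our main theorem answers (Q).

\begin{thm}
\label{thm:main}
For all $1\le t\le m$ there is $n_0$ such that, for $n\ge n_0$, the following two conditions are equivalent:
\begin{enumerate}
\item There is a tight $\E_t$-design on $\G mn$.
\item $\binom mt$ divides $\binom nt$.
\end{enumerate}
Moreover, the design can be chosen to consist of complexifications of subspaces of $\R^n$.
\end{thm}

\begin{example}
Let $n$ be large. For $(t,m)=(2,3)$, tight designs exist exactly when $n\equiv0,1,3,4\pmod 6$, whereas antipodal ones require $n\equiv1,3\pmod 6$. For $(t,m)=(3,4)$, they exist exactly when $n$ is even or $n\equiv1\pmod 8$, whereas antipodal ones require $n\equiv2,4\pmod 6$.
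\end{example}

The next theorem needs no arithmetic assumption on $n$.

\begin{thm}
\label{thm:codes}
For all $1\le t\le m$ there are $n_0$ and $C$ such that the following hold for every $n\ge n_0$:
\begin{enumerate}
\item The largest cardinality of a set $X\subset\G mn$ with $y_t(a,b)=0$ for all distinct $a,b\in X$ is exactly $\lfloor N_t(m,n)\rfloor$.
\item The smallest cardinality of a weighted $\E_t$-design on $\G mn$ lies between $N_t(m,n)$ and $N_t(m,n)+C$.
\end{enumerate}
\end{thm}

The antipodal sets in the first statement are binary constant weight codes, and they can be smaller by an unbounded amount. For $(t,m)=(2,3)$ and even $n$, each coordinate lies in at most $(n-2)/2$ triples. So an antipodal code has at most $n(n-2)/6$ elements, while the maximum in $\G3n$ is $\lfloor n(n-1)/6\rfloor$ for large $n$.

The bound \eqref{eq:bound} has an analogue for each Schur functor $\Sch_\lambda$, where $\lambda$ is a non-zero partition with at most $m$ parts. The matrix entries of $a\mapsto\Sch_\lambda(P_a)$ span a finite-dimensional invariant space of functions. This space equals $H_{\T(\lambda)}$ for a finite set $\T(\lambda)$. We can classify the tight designs for all these bounds.

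\begin{thm}
\label{thm:schur}
Every $\T(\lambda)$-design $X$ on $\G mn$ satisfies
\[
|X|\ge\dim\Sch_\lambda(\C^n)/\dim\Sch_\lambda(\C^m).
\]
For fixed $m$ and sufficiently large $n$, equality is attained by some $X$ if and only if $\lambda=(1^t)$ for some $t$ such that $\binom mt$ divides $\binom nt$.
\end{thm}

\begin{rem}
We do not obtain an explicit value of $n_0$. When $N_t(m,n)$ is not an integer, we do not determine the smallest cardinality of an $\E_t$-design with equal weights. Also, the $t$-designs of Roy~\cite{Roy} involve all partitions of size at most $t$, and our theorems do not classify the tight ones among them.
\end{rem}

\subsection{Orthogonal decompositions of hypergraphs}

For a finite set $V$, let $\R^V$ be the Euclidean space with orthonormal basis $e_v$ $(v\in V)$. For $I\subset V$, let $e_I$ be the exterior product of the $e_v$ with $v\in I$; its sign will never matter. For a $t$-graph $G$, put
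\[
W(G):=\operatorname{span}\{\,e_I\mid I\in G\,\}\subset\wedge^t\R^{V(G)} .
\]

\begin{defn}
Let $\Gamma$ and $G$ be $t$-graphs. An \emph{orthogonal $\Gamma$-decomposition} of $G$ is a finite family of linear isometries $\varphi:\R^{V(\Gamma)}\to\R^{V(G)}$ such that $W(G)$ is the orthogonal direct sum of the spaces $(\wedge^t\varphi)W(\Gamma)$.
\end{defn}

An injective map of vertex sets induces a linear isometry. Hence we have:

\begin{obs}
\label{obs:union}
If $G$ is an edge-disjoint union of copies of $t$-graphs which have orthogonal $\Gamma$-decompositions, then $G$ has one. In particular, a $\Gamma$-decomposition gives an orthogonal $\Gamma$-decomposition.
\end{obs}

Comparing dimensions shows that $|\Gamma|$ must divide $|G|$. For dense $G$ there is no other condition.

\begin{thm}
\label{thm:decomp}
For every $t$-graph $\Gamma$ with at least one edge, there are $c>0$ and $n_0$ with the following property. If $G$ is a $t$-graph on $n\ge n_0$ vertices, $\delta(G)\ge(1-c)n$, and $|\Gamma|$ divides $|G|$, then $G$ has an orthogonal $\Gamma$-decomposition.
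\end{thm}

\section{Frame functions modulo an integer}
\label{sec:frame}

A \emph{frame} of $\R^b$ is a set of $b$ mutually orthogonal lines through the origin. The purpose of this section is the following proposition.

\begin{prop}
\label{prop:KS}
Let $D\ge5$ be an integer. There is a finite list $B_1,\dots,B_k$ of frames of $\R^D$, with repetitions allowed, such that
\begin{enumerate}
\item $k\equiv1\pmod D$,
\item for each line $\ell$, the number of indices $j$ with $\ell\in B_j$ is divisible by $D$.
\end{enumerate}
\end{prop}

Modulo $2$, a list with these two properties is a parity proof of the Kochen--Specker theorem, such as that of Cabello--Estebaranz--Garc\'ia-Alcaine~\cite{CEG}. Closely related results are those of Harding--Jager--Smith~\cite{HJS} on measures with values in finite abelian groups and of Frembs~\cite{Fre} on linear constraint systems. We claim no novelty for this section, and give a short proof of the form that we need.

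\subsection{Frame functions with values in an abelian group}

Following Gleason~\cite{Gle}, a function on the lines of $\R^b$ is called a \emph{frame function} if it has the same sum on all frames. We also regard it as an even function on the unit sphere.

\begin{obs}
\label{obs:chain}
Let $0<\theta<\pi$. Any two points of a sphere of dimension at least $2$ are joined by a finite sequence in which consecutive points have angular distance $\theta$. Indeed, two sufficiently close points are both at distance $\theta$ from some third point.
\end{obs}

\begin{lem}
\label{lem:frame}
Let $b\ge5$, and let $A$ be an abelian group with $DA=0$ for some positive integer $D$. Then every $A$-valued frame function $f$ on $\R^b$ is constant.
\end{lem}

\begin{proof}
Fix a unit vector $e$, and put $E:=e^\perp$, so that $\dim E\ge4$. For a unit vector $\xi\in E$, define
\[
w(\xi):=\frac{e+\sqrt2\,\xi}{\sqrt3},\qquad g(\xi):=f(w(\xi))-f(w(-\xi)).
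\]
The function $g$ is odd. We shall prove that $g=0$.

Let $\xi_1,\xi_2,\xi_3\in E$ be unit vectors with sum $0$. Their mutual inner products are $-1/2$. Hence the vectors $w(\xi_i)$ and the vectors $w(-\xi_i)$ form two orthonormal bases of the span of $e,\xi_1,\xi_2$. Completing both by the same $b-3$ vectors, we find $g(\xi_1)+g(\xi_2)+g(\xi_3)=0$. In other words,
\begin{equation}
\label{eq:triangle}
g(\xi)-g(\eta)=g(\xi-\eta)\qquad\text{if } |\xi|=|\eta|=|\xi-\eta|=1 .
\end{equation}

For $z\in E$ with $|z|\le1$, the set $\Sigma_z:=\{\xi\in E\mid|\xi|=|z-\xi|=1\}$ is a sphere of dimension at least $2$ and radius at least $\sqrt3/2$. If $\xi,\xi'\in\Sigma_z$ and $|\xi-\xi'|=1$, then \eqref{eq:triangle} gives
\[
g(\xi)-g(\xi')=g(\xi-\xi')=g(z-\xi')-g(z-\xi).
\]
By Observation~\ref{obs:chain}, the value
\[
\hat g(z):=g(\xi)+g(z-\xi)
\]
is therefore independent of $\xi\in\Sigma_z$. The function $\hat g$ is odd, and it agrees with $g$ on unit vectors by \eqref{eq:triangle}.

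Next let $z\perp z'$ and $|z+z'|\le1$. Choose $v\in E$ orthogonal to $z$ and $z'$ with $|v|^2=1-|z+z'|^2/4$, and put $\xi:=(z-z')/2+v$. Then $\xi$, $z-\xi$ and $z'+\xi$ are unit vectors. Hence
\begin{equation}
\label{eq:orthadd}
\hat g(z)+\hat g(z')=g(\xi)+g(z-\xi)+g(-\xi)+g(z'+\xi)=\hat g(z+z').
\end{equation}

We finish with the usual argument for odd orthogonally additive functions (cf.~\cite{GS}). Let $\xi\in E$ be a unit vector, and let $\alpha,\beta>0$ with $\alpha+\beta\le1$. Choose $z\in E$ with $z\perp\xi$ and $|z|^2=\alpha\beta$. The vectors $\alpha\xi+z$ and $\beta\xi-z$ are orthogonal. Applying \eqref{eq:orthadd} three times, we obtain
\[
\hat g((\alpha+\beta)\xi)=\hat g(\alpha\xi+z)+\hat g(\beta\xi-z)=\hat g(\alpha\xi)+\hat g(\beta\xi).
\]
It follows that $g(\xi)=\hat g(\xi)=D\,\hat g(\xi/D)=0$.

Any two unit vectors with inner product $-1/3$ can be written as $w(\xi)$ and $w(-\xi)$ for suitable $e$ and $\xi$: take $e$ in the direction of their sum and $\xi$ in the direction of their difference. So $f$ takes equal values on any two such vectors. By Observation~\ref{obs:chain}, it is constant.
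\end{proof}

\subsection{Proof of Proposition~\ref{prop:KS}}

Let $M$ be the free $\Z/D\Z$-module on the set of lines of $\R^D$. For a frame $B$, let $[B]\in M$ be the sum of its lines. Let $M_0$ be the submodule generated by all differences $[B]-[B']$.

The natural map from the lines to $M/M_0$ is a frame function, so it is constant by Lemma~\ref{lem:frame}. A frame $B_0$ consists of $D$ lines. Hence $[B_0]$ is zero in $M/M_0$, that is, $[B_0]$ is a finite linear combination of differences $[B]-[B']$. This gives a finite relation
\[
\sum_Bc_B[B]=0\quad\text{in } M,\qquad\text{with}\quad\sum_Bc_B=1\quad\text{in }\Z/D\Z .
\]
Represent each $c_B$ by an integer in $\{0,\dots,D-1\}$, and list the frame $B$ that many times. This list has both required properties. \qed

\section{Proofs of main results}
\label{sec:proof}

Apart from Proposition~\ref{prop:tight}, we shall need only the following statement. It is proved in Section~\ref{sec:gadget}.

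\begin{prop}
\label{prop:gadget}
Let $t\ge2$, and let $\Gamma$ be a $t$-graph with at least one edge. There is a $t$-graph $F$ with at least one edge which has an orthogonal $\Gamma$-decomposition and satisfies
\[
d_1(F)=d_2(F)=\dots=d_{t-1}(F)=1 .
\]
\end{prop}

We first deduce the four theorems from these two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The case $t=1$ is trivial. Let $t\ge2$, and take $F$ from Proposition~\ref{prop:gadget}. Since $|\Gamma|$ divides both $|F|$ and $|G|$, there is $j$ with $0\le j<|F|/|\Gamma|$ such that $|F|$ divides $|G|-j|\Gamma|$.

If $c$ is small and $n$ is large, then $G$ contains a complete $t$-graph on $|F|\cdot|V(\Gamma)|$ vertices. Indeed, its vertices can be chosen one at a time, since each $(t-1)$-set of vertices already chosen excludes at most $cn$ candidates. Thus we can delete $j$ edge-disjoint copies of $\Gamma$ from $G$.

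The remaining $t$-graph $G'$ satisfies $\delta(G')\ge(1-c)n-|F|$. It is $F$-divisible, because $|F|$ divides $|G'|$ and the other conditions are empty. By Fact~\ref{fact:GKLO}, it has an $F$-decomposition if $c$ is small and $n$ is large. Now apply Observation~\ref{obs:union}.
\end{proof}

In the next two proofs we take $\Gamma=K^t_m$, so that $W(\Gamma)=\wedge^t\R^m$. An orthogonal $K^t_m$-decomposition of a $t$-graph $G$ on $\{1,\dots,n\}$ gives, by complexifying the images of the isometries, a set $X\subset\G mn$ with
\begin{equation}
\label{eq:split}
W(G)\otimes\C=\bigoplus_{a\in X}\wedge^ta\quad\text{(orthogonal sum)},\qquad |X|=|G|\Big/\binom mt .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divisibility is necessary because $|X|$ is an integer. If it holds, apply Theorem~\ref{thm:decomp} to $G=K^t_n$. The set $X$ in \eqref{eq:split} is a tight $\E_t$-design by Proposition~\ref{prop:tight}.
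\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Put $s:=\binom mt$. In the first statement the spaces $\wedge^ta$ are mutually orthogonal by \eqref{eq:orth}, which gives the upper bound. To attain it, delete fewer than $s$ edges from $K^t_n$ so that $s$ divides the number of remaining edges, and use Theorem~\ref{thm:decomp} and \eqref{eq:split}.

In the second statement the lower bound is part of Proposition~\ref{prop:tight}. Choose $n_1\equiv n\pmod{s\,t!}$ with $m\le n_1<m+s\,t!$. Then $\binom{n_1}t\equiv\binom nt\pmod s$. Let $G$ consist of the $t$-subsets of $\{1,\dots,n\}$ which are not contained in $\{1,\dots,n_1\}$, and take $X$ as in \eqref{eq:split}. Let $Y$ be the set of all $m$-dimensional coordinate subspaces of $\C^{n_1}\subset\C^n$. Then
\[
\sum_{a\in X}\wedge^tP_a+\binom{n_1-t}{m-t}^{-1}\sum_{a\in Y}\wedge^tP_a=\id .
\]
After normalizing the weights, this is a weighted $\E_t$-design by Proposition~\ref{prop:tight}. It has at most $N_t(m,n)+\binom{m+s\,t!}{m}$ points.
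\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
By Schur's lemma, $\int\Sch_\lambda(P_a)\,d\nu(a)$ is a positive scalar. Comparing traces, we see that $X$ is a $\T(\lambda)$-design if and only if $\sum_{a\in X}\Sch_\lambda(P_a)$ is a scalar. Each summand is an orthogonal projection of rank $\dim\Sch_\lambda(\C^m)$. This gives the bound. In the case of equality the scalar is $1$, so the projections are mutually orthogonal.

Let $t$ be the number of parts of $\lambda$. If equality holds, then $\Sch_\lambda(P_aP_b)=0$ for distinct $a,b\in X$, which means that $\operatorname{rank}(P_aP_b)<t$. By \eqref{eq:orth}, it follows that $|X|\le N_t(m,n)$. On the other hand, the hook-content formula~\cite[I.3]{Mac} gives
\[
|X|=\prod_{(i,j)\in\lambda}\frac{n+j-i}{m+j-i}.
\]
The first column of $\lambda$ contributes exactly $N_t(m,n)$, and every other box contributes a factor greater than $1$. Hence $\lambda=(1^t)$. For this $\lambda$, the $\T(\lambda)$-designs are the $\E_t$-designs by Proposition~\ref{prop:tight}, and Theorem~\ref{thm:main} applies.
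\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}
\label{sec:LP}

For any $(X,w)$, put
\[
\gamma_j:=\sum_{a,b\in X}w_aw_bZ_{(1^j)}(y(a,b)).
\]
By the reproducing property, $\gamma_j$ is the squared norm of the functional $f\mapsto\sum_aw_af(a)$ on $H_{(1^j)}$. Thus $\gamma_j\ge0$, and $(X,w)$ is a weighted $\E_t$-design if and only if $\gamma_1=\dots=\gamma_t=0$.

Let $S:=\sum_aw_a\wedge^tP_a$. This is a self-adjoint operator with trace $\binom mt$ on a space of dimension $\binom nt$. By \eqref{eq:trace} and Fact~\ref{fact:expansion},
\[
\tr S^2-\frac{(\tr S)^2}{\binom nt}=\sum_{j=1}^tc_j\gamma_j .
\]
The left-hand side vanishes exactly when $S$ is a scalar, and all $c_j$ are positive. This proves the first assertion. If $S$ is a scalar, then $\binom nt=\operatorname{rank}S\le|X|\binom mt$.

Comparing traces, we see that $X$ is a tight $\E_t$-design if and only if $\sum_{a\in X}\wedge^tP_a=\id$. Orthogonal projections sum to the identity exactly when their images form an orthogonal decomposition. So the first two conditions are equivalent. The last two are equivalent by \eqref{eq:orth} and a count of dimensions. \qed

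\subsection{Proof of Proposition~\ref{prop:gadget}}
\label{sec:gadget}

Put $r:=t-1\ge1$. Fix a vertex $v_*$ which lies in an edge of $\Gamma$, and put $V_*:=V(\Gamma)\setminus\{v_*\}$. Let $J:=\Gamma(\{v_*\})$ be its link, an $r$-graph on $V_*$. Let $\Gamma'$ be the set of edges of $\Gamma$ which avoid $v_*$. Put
\[
D:=(|J|+2)!,
\]
so that $D\ge6$ and $d_i(J)$ divides $D$ for all $0\le i\le r-1$.

In our rotated copies of $\Gamma$, the vertex $v_*$ will go to a line in $\R^D$, and all other vertices will go to coordinate vectors. We begin with an absorber in the sense of \cite{GKLO}, which is easily obtained from Fact~\ref{fact:GKLO}.

\begin{lem}
\label{lem:absorber}
Let $M$ be a $J$-divisible $r$-graph on a set $U_0$. There is an $r$-graph $A$ on a larger set, with no edge contained in $U_0$, such that both $A$ and $A\cup M$ have $J$-decompositions.
\end{lem}

\begin{proof}
Take a large $N$ with $N\equiv r-1\pmod{r!\,D}$. For $i\le r-1$, the numerator of $\binom{N-i}{r-i}$ contains the factor $N-r+1$, so this binomial coefficient is divisible by $D$. Hence the complete $r$-graph on an $N$-set containing $U_0$ is $J$-divisible, and it has a $J$-decomposition by Fact~\ref{fact:GKLO}.

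Discard the copies of $J$ which have an edge contained in $U_0$, and let $A$ be the union of the others. Then $A$ has a $J$-decomposition and misses at most $|J|\binom{|U_0|}r$ edges, a number independent of $N$. The disjoint union $A\cup M$ is $J$-divisible. So it has a $J$-decomposition by Fact~\ref{fact:GKLO}, provided that $N$ is large.
\end{proof}

The next lemma turns the list of frames in Proposition~\ref{prop:KS} into a hypergraph.

\begin{lem}
\label{lem:link}
There are an $r$-graph $L$ on a set $U$, a frame $B(I)$ of $\R^D$ for each edge $I\in L$, and sets $S_i\subset U$ with $|S_i|=i$ $(0\le i\le r-1)$, such that
\begin{enumerate}
\item for each line $\ell$, the $r$-graph $L[\ell]:=\{\,I\in L\mid \ell\in B(I)\,\}$ has a $J$-decomposition,
\item the degree $|L(S_i)|$ is coprime to $d_i(J)$ for all $0\le i\le r-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $B_1,\dots,B_k$ from Proposition~\ref{prop:KS}, and let $\mathcal L$ be the finite set of lines occurring in them. Choose a prime $p>\max(k,D)$, and put $U_0:=\{1,\dots,r\}\times\Z/p\Z$. For $j=1,\dots,k$, define
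\[
L_j:=\bigl\{\,\{(1,z_1),\dots,(r,z_r)\}\bigm| z_1+\dots+z_r\equiv j\pmod p\,\bigr\}.
\]
These $r$-graphs are pairwise edge-disjoint. Let $S\subset U_0$ have size $i\le r-1$. Its degree in $L_j$ is $p^{r-1-i}$ if the elements of $S$ have distinct first coordinates, and is $0$ otherwise. In particular, this degree does not depend on $j$.

For $\ell\in\mathcal L$, let $M_\ell$ be the union of the $L_j$ with $\ell\in B_j$. The number of these $j$ is divisible by $D$, so $M_\ell$ is $J$-divisible. Let $A_\ell$ be given by Lemma~\ref{lem:absorber} for $M_\ell$, using disjoint sets of new vertices for different $\ell$. Every edge of $A_\ell$ contains one of its new vertices. Hence all the $L_j$ and $A_\ell$ are pairwise edge-disjoint. Let $L$ be their union, and let $U$ be its vertex set.

For each $\ell\in\mathcal L$, fix a frame $B^\ell$ in our list which contains $\ell$. Define
\[
B(I):=B_j\quad(I\in L_j),\qquad B(I):=B^\ell\quad(I\in A_\ell).
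\]
If $\ell\notin\mathcal L$, then $L[\ell]$ is empty. If $\ell\in\mathcal L$, then $L[\ell]$ is the disjoint union of $A_\ell\cup M_\ell$ and of the $A_{\ell'}$ with $\ell'\ne\ell$ and $\ell\in B^{\ell'}$. Each of these has a $J$-decomposition. This proves the first property.

Put $S_i:=\{(1,0),\dots,(i,0)\}$, with $S_0=\emptyset$. Since each $A_\ell$ is $J$-divisible,
\[
|L(S_i)|\equiv k\,p^{r-1-i}\pmod{d_i(J)} .
\]
Both $k$ and $p$ are coprime to $D$, and hence to $d_i(J)$.
\end{proof}

We can now construct $F$.

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Take $L$, $B(I)$ and $S_i$ from Lemma~\ref{lem:link}, and fix a $J$-decomposition of each $L[\ell]$. Describe each copy of $J$ in it by one injection $\psi:V_*\to U$, and let $\Psi$ be the finite set of all pairs $(\ell,\psi)$ obtained in this way. Then $\psi(J)\subset L$ for every pair, and
\begin{itemize}
\item[(a)] for $I\in L$, the pairs $(\ell,\psi)\in\Psi$ with $I\in\psi(J)$ consist of exactly one pair for each line $\ell\in B(I)$.
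\end{itemize}

Different copies may still have many vertices in common. We separate them by the standard Reed--Solomon construction of transversal designs. Choose a prime $q>\max(|U|,|\Psi|,D)$ and injections $\alpha:U\to\F_q$ and $\beta:\Psi\to\F_q$. Put $\tilde U:=U\times\F_q$. Let $\tilde L$ be the $r$-graph on $\tilde U$ whose edges are all the lifts
\[
\tilde I=\{\,(u,z_u)\mid u\in I\,\}\qquad(I\in L,\ z_u\in\F_q)
\]
of the edges of $L$.

Let $\mathcal R$ be the set of polynomials $g\in\F_q[x]$ of degree at most $r$ whose coefficient of $x^r$ belongs to $\beta(\Psi)$. This coefficient determines a pair $(\ell_g,\psi_g)\in\Psi$. Define an injection
\[
\tilde\psi_g:V_*\to\tilde U,\qquad \tilde\psi_g(v):=\bigl(\psi_g(v),\,g(\alpha(\psi_g(v)))\bigr).
\]
Then $\tilde\psi_g(J)\subset\tilde L$, and the following hold:
\begin{itemize}
\item[(b)] For a lift $\tilde I$ of $I\in L$, the polynomials $g\in\mathcal R$ with $\tilde I\in\tilde\psi_g(J)$ consist of exactly one $g$ with $\ell_g=\ell$ for each $\ell\in B(I)$.
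\item[(c)] For distinct $g,g'\in\mathcal R$, the images of $\tilde\psi_g$ and $\tilde\psi_{g'}$ have at most $r$ common vertices.
\end{itemize}
Indeed, (b) follows from (a), because $g$ is uniquely determined by its coefficient of $x^r$ and by arbitrarily prescribed values at $r$ points. Statement (c) holds because $g-g'$ has at most $r$ roots.

Let $Q$ be a set of $D$ new vertices, and identify $\R^Q$ with $\R^D$. Let $F_0$ be the $t$-graph on $Q\cup\tilde U$ with the edges
\[
\{z\}\cup\tilde I\quad(z\in Q,\ \tilde I\in\tilde L),
\qquad\qquad
\tilde\psi_g(I')\quad(g\in\mathcal R,\ I'\in\Gamma').
\]
Since $t=r+1$, statement (c) shows that the edges of the second kind are distinct for distinct pairs $(g,I')$.

Choose a unit vector $u_\ell\in\R^Q$ on each line $\ell$. For $g\in\mathcal R$, define a linear isometry $\varphi_g:\R^{V(\Gamma)}\to\R^{Q\cup\tilde U}$ by
\[
\varphi_g(e_{v_*}):=u_{\ell_g},\qquad\varphi_g(e_v):=e_{\tilde\psi_g(v)}\quad(v\in V_*).
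\]
The space $(\wedge^t\varphi_g)W(\Gamma)$ has the orthonormal basis
\[
u_{\ell_g}\wedge e_{\tilde I}\quad(\tilde I\in\tilde\psi_g(J)),
\qquad\qquad
e_{\tilde\psi_g(I')}\quad(I'\in\Gamma').
\]
Let $g$ run over $\mathcal R$. By (b), the vectors of the first kind which belong to a given $\tilde I$ are the $u_\ell\wedge e_{\tilde I}$ with $\ell\in B(I)$, each occurring once. As $B(I)$ is a frame, they form an orthonormal basis of $\R^Q\wedge e_{\tilde I}$. The vectors of the second kind correspond bijectively to the edges of $F_0$ of the second kind. So all these vectors together form an orthonormal basis of $W(F_0)$. Thus $(\varphi_g)_{g\in\mathcal R}$ is an orthogonal $\Gamma$-decomposition of $F_0$.

Finally, let $F$ be the vertex-disjoint union of $F_0$ and $\Gamma$. It has an orthogonal $\Gamma$-decomposition by Observation~\ref{obs:union}. Fix $0\le i\le r-1$. For every $i$-subset $S$ of $V_*$, the set $\{v_*\}\cup S$ has degree $|J(S)|$ in $F$. Hence $d_{i+1}(F)$ divides $d_i(J)$. For $z\in Q$, the set $\{z\}\cup(S_i\times\{0\})$ has degree
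\[
q^{r-i}\,|L(S_i)|
\]
in $F$. This number is coprime to $d_i(J)$, by Lemma~\ref{lem:link} and because $q>D$. Therefore $d_{i+1}(F)=1$ for all $0\le i\le t-2$.
\end{proof}

\appendix
\section{Tight $\E_2$-designs in small dimensions}
\label{sec:small}

For small $n$ there are obstructions other than the dimension count. Fisher's inequality remains true, and in its case of equality nothing is gained by leaving the antipodal sets.

\begin{prop}
Let $X$ be a tight $\E_2$-design on $\G mn$. Then $n\ge m^2-m+1$. If equality holds, then $X$ is antipodal, and it is a Steiner system $S(2,m,m^2-m+1)$.
\end{prop}

\begin{proof}
Since $X$ is also an $\E_1$-design, Proposition~\ref{prop:tight} gives $\sum_{b\in X}P_b=\rho\cdot\id$, where $\rho=|X|m/n=(n-1)/(m-1)>1$. For distinct $a,b\in X$ we have $y_2(a,b)=0$, and hence $\tr(P_aP_b)=y_1(a,b)\le1$. Summing over $b$, we obtain
\[
\rho m\le m+|X|-1 .
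\]
Substituting $|X|=n\rho/m$ and $n=\rho(m-1)+1$, this becomes
\[
m^2(\rho-1)\le(\rho-1)\bigl((m-1)\rho+m\bigr).
\]
Thus $\rho\ge m$, which is the asserted inequality. If equality holds, then $y(a,b)=(1,0,\dots,0)$ for all distinct $a,b\in X$. So $X$ is antipodal, and Observation~\ref{obs:steiner} applies.
\end{proof}

There is no projective plane of order $6$ \cite{BR}. Hence $\G7{43}$ has no tight $\E_2$-design, although $\binom72$ divides $\binom{43}2$.

\section{An example for triple systems}
\label{sec:example}

When $\Gamma$ is a triangle, the graph $F$ of Proposition~\ref{prop:gadget} can be taken to have $13$ vertices. The following nine frames of $\R^4$ are those of \cite{CEG}; we write $\bar1$ for $-1$.
\[
\begin{array}{c|cccc}
B_1 & 0001 & 0010 & 1100 & 1\bar100\\
B_2 & 0001 & 0100 & 1010 & 10\bar10\\
B_3 & 1\bar11\bar1 & 1\bar1\bar11 & 1100 & 0011\\
B_4 & 1\bar11\bar1 & 1111 & 10\bar10 & 010\bar1\\
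B_5 & 0010 & 0100 & 1001 & 100\bar1\\
B_6 & 1\bar1\bar11 & 1111 & 100\bar1 & 01\bar10\\
B_7 & 11\bar11 & 111\bar1 & 1\bar100 & 0011\\
B_8 & 11\bar11 & \bar1111 & 1010 & 010\bar1\\
B_9 & 111\bar1 & \bar1111 & 1001 & 01\bar10
\end{array}
\]
There are $18$ lines. Each lies in exactly two frames, and two frames have at most one line in common.

Let $Q$ be a set of four vertices with $\R^Q=\R^4$. Define a graph $F$ on $Q\cup\{1,\dots,9\}$ by joining every vertex of $Q$ to every $j\in\{1,\dots,9\}$, and joining $i$ to $j$ when $B_i$ and $B_j$ share a line. For the common line $\ell$ of $B_i$ and $B_j$, put
\[
a_\ell:=\ell\oplus\R e_i\oplus\R e_j,\qquad\text{so that}\quad
\wedge^2a_\ell=(\ell\wedge e_i)\oplus(\ell\wedge e_j)\oplus\R\,e_i\wedge e_j .
\]
For each $j$, the four lines $\ell\wedge e_j$ with $\ell\in B_j$ are orthogonal and span $\R^Q\wedge e_j$. Hence $W(F)$ is the orthogonal direct sum of the $18$ spaces $\wedge^2a_\ell$.

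The vertices in $Q$ have degree $9$, and the other vertices have degree $8$. So $F$ has no decomposition into triangles, and $d_1(F)=1$. Since $|F|=54$, every large complete graph whose number of edges is divisible by $3$ is an edge-disjoint union of copies of $F$ and at most $17$ triangles. This gives tight $\E_2$-designs on $\G3n$ for all large $n\equiv0,1\pmod 3$.

\end{document}
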